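# The Exact Chern-Simons Coefficient in the Higgs Phase

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the Chern-Simons coefficient in the Higgs phase of the abelian $N=2$ and $N=3$ self-dual Chern-Simons Higgs systems as an exact function of the level $k=2\pi\kappa$. Superconformal symmetry relates it to the phase of the three-sphere partition function. For $N=3$ the level is shifted by $\frac4\pi\arg\int d\sigma\,e^{i\pi k\sigma^2}/\cosh\pi\sigma=1-\frac1k+\frac{\pi^2}{2k^3}+\cdots$. This lies strictly between 0 and 1 for every $k>0$, so the integer shift found at one loop is never exact. For $N=2$ the shift is $1-\frac3{2k}+\frac3{k^2}+\cdots$. A two-loop calculation in flat space confirms both $1/k$ terms. We also extend the formula to the abelian component of a $U(n)$ system.

---

Our subject is the parity-odd part $\Pi_2(p^2)$ of the inverse photon propagator in the broken phase of self-dual Chern-Simons Higgs systems [1,2]. Classically $\Pi_2$ equals the Chern-Simons coefficient $\kappa=k/2\pi$, which also fixes the spin and statistics of the vortices. One would like to know what becomes of $\Pi_2(0)$ in the quantum theory, and whether it obeys a quantization rule. We write $k_H\equiv2\pi\Pi_2(0)$ and take $k>0$; the other sign follows by parity.

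In a gapped symmetric phase the coefficient is corrected only at one loop [3]. In a broken phase the correction generally depends on mass ratios [4]. Kao, Lee, Lee and Lee [5] found that the $N=2$ and $N=3$ systems nevertheless give

$$k_H=k+1\tag{1}$$

at one loop. They left higher orders open and suggested that these might be absent for $N=3$. Later work traced the difference between the two phases to gauge invariant terms containing the Higgs field [6] and treated nonabelian groups [7], again at one loop. A two-loop effective action is known for the gauge multiplet at vanishing matter fields [8]. We know of no result for $k_H$ in these systems beyond Eq.(1). Separately, localization has given exact sphere partition functions [9], from which Closset, Dumitrescu, Festuccia, Komargodski and Seiberg extracted current correlators and contact terms at superconformal points [10,11].

In this letter we show that the sphere partition function also determines $k_H$, although $k_H$ is a property of a massive vacuum in flat space. The derivation is at the usual level of rigor of quantum field theory. Besides published results, stated where they are used, it requires that the Higgs vacuum be gapped and vary continuously with $k$. This holds to all orders in $1/k$, and we assume it at finite $k$.

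We begin by coupling the gauge multiplet $(A_\mu,\sigma,D)$ to a background vector multiplet $(B_\mu,\zeta,Y)$. The bosonic part of the euclidean $N=2$ lagrangian is

$$\begin{aligned}{\cal L}={}&\frac k{4\pi}\left(i\epsilon^{\mu\nu\rho}A_\mu\partial_\nu A_\rho-2\sigma D\right)+\frac1{2\pi}\left(i\epsilon^{\mu\nu\rho}B_\mu\partial_\nu A_\rho-\zeta D-Y\sigma\right)\\&+|D_\mu\phi_2|^2+(\sigma^2+D)|\phi_2|^2 .\end{aligned}\tag{2}$$

The $N=3$ system has in addition a chiral multiplet of opposite charge, with scalar $\phi_1^*$, and a quartic superpotential. Setting $B_\mu=Y=0$, $\zeta=2\pi v^2$ and eliminating $\sigma,D$ gives the models of Ref.[5]. The level is defined without ambiguity by the symmetric vacuum, where $2\pi\Pi_2(0)$ is exactly $k$ for $N=3$ and $k-\frac12$ for $N=2$ [3]. At $\zeta=0$ both theories are superconformal [12].

Let $W=-\ln Z$ be the generating functional of the background fields in a gapped supersymmetric vacuum. The Ward identities for a current multiplet [11] leave two form factors in its quadratic part:

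$$\begin{aligned}W^{(2)}=\int d^3x\Big\{&\frac12\Big[\frac12B_{\mu\nu}\,t\,B_{\mu\nu}+\partial_\mu\delta\zeta\;t\,\partial_\mu\delta\zeta-Y\,t\,Y\Big]\\&+\frac1{4\pi}\Big[i\epsilon^{\mu\nu\rho}B_\mu\,s\,\partial_\nu B_\rho-2\,\delta\zeta\,s\,Y\Big]\Big\}.\end{aligned}\tag{3}$$

Here $B_{\mu\nu}$ is the field strength, and $t,s$ are functions of $p^2$. Write the exact inverse propagator of the transverse photon as $\rho(p^2)\delta_{\mu\nu}+\Pi_2(p^2)\epsilon_{\mu\nu\lambda}p_\lambda$. Since $B_\mu$ is a linear source for the field strength of $A_\mu$, inverting this kernel gives

$$t=\frac{\rho}{4\pi^2(\rho^2+p^2\Pi_2^2)},\qquad s=-\frac{p^2\,\Pi_2}{2\pi(\rho^2+p^2\Pi_2^2)} .\tag{4}$$

In the Higgs phase $\rho(0)\neq0$. Hence $s(0)=0$ and $k_H=-s'(0)/[2\pi t(0)]^2$, which is manifestly gauge independent. We therefore need $W$ through third order in derivatives.

As in the method of dilaton effective actions [13], we let $\zeta$ depend on position and turn on a metric. The only scale is $\zeta$, so in a superconformal scheme $W$ is Weyl invariant, with weights 1 for $\zeta$ and 2 for $Y$. There is no Weyl anomaly: of the candidates, $\zeta^3$ is not supersymmetric, while $\zeta Y$ and $\zeta R$ belong to Chern-Simons terms, whose coefficients do not run.

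At $B_\mu=0$, $W$ is thus a covariant functional of the metric $\zeta^2g_{\mu\nu}$ and the scalar $Y/\zeta^2$. The gap makes it local. Counting $Y/\zeta^2$ as one derivative, its general form through third order is

$$W=\int\!\sqrt g\,\Big[c_0\zeta^3+c_1\zeta Y+c_2\frac{Y^2}\zeta+c_3\frac{Y^3}{\zeta^3}+\Big(b_2\zeta+b_3\frac Y\zeta\Big){\cal R}\Big],\tag{5}$$

where ${\cal R}=R-4\nabla^2\omega-2(\partial\omega)^2$ and $\omega=\ln\zeta$. We have omitted a total derivative and the gravitational Chern-Simons term. The latter contributes neither in flat space nor on the round sphere [10].

Supersymmetry relates these coefficients. In flat space take a slowly varying periodic profile $\zeta(x^1)$ and set $Y=\zeta'$. The background gaugino variation then vanishes for the two supercharges of one $\gamma^1$ chirality (such backgrounds are studied in Ref.[14]). Their anticommutator is a null component of the momentum in the $(x^0,x^2)$ plane. A gapped vacuum cannot break them, since there is no goldstino, so its energy vanishes for every profile. After integration by parts, Eq.(5) gives

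$$\int dx^1\left[c_0\zeta^3+(c_2+2b_2)\,\zeta\,\omega'^2+(c_3-2b_3)\,\omega'^3\right]=0 .\tag{6}$$

The three terms are independent, so $c_0=0$, $c_2=-2b_2$ and $c_3=2b_3$. Renaming the remaining constants, we have

$$W=\int\!\sqrt g\,\Big[-\frac{s_0}{2\pi}\zeta Y+\frac\alpha{8\pi}\Big(\zeta{\cal R}-\frac{2Y^2}\zeta\Big)+\frac\beta{8\pi}\Big(\frac{Y{\cal R}}\zeta+\frac{2Y^3}{\zeta^3}\Big)+\cdots\Big].\tag{7}$$

Superspace invariants of this kind are known [15]. With $\zeta$ as compensator, the last two terms have the form of the flavor-$R$ and $Z$-$Z$ Chern-Simons terms of Refs.[10,11].

The same two numbers $\alpha,\beta$ now control three different quantities. First, expanding Eq.(7) about constant $\zeta$ and comparing with Eq.(3) gives $t(0)=\alpha/(2\pi\zeta)$ and $s=s_0-\beta p^2/\zeta^2+\cdots$. In the Higgs phase this means

$$k_H=\frac\beta{\alpha^2},\qquad\rho(0)=\frac\zeta{2\pi\alpha}.\tag{8}$$

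Second, the vacuum energy density at constant $\zeta$ and $Y$ is

$$E=-\frac{s_0}{2\pi}\zeta Y-\frac\alpha{4\pi}\frac{Y^2}\zeta+\frac\beta{4\pi}\frac{Y^3}{\zeta^3}+O(Y^4).\tag{9}$$

Third, on the unit sphere, with $R=6$ and volume $2\pi^2$, the supersymmetric background is constant $\zeta$ with $Y=i\zeta$ [10]. There

$$W=-i\pi s_0\zeta^2+2\pi\alpha\zeta+i\pi\beta+O(1/\zeta).\tag{10}$$

A free chiral multiplet of real mass $\zeta$ tests the signs and normalizations. It has $t=(4\pi p)^{-1}\arctan(p/2\zeta)$, $s=4\pi\zeta t$ and $E=-[(\zeta^2+Y)^{3/2}-\zeta^3]/6\pi$. On the sphere $W=-\ell(\frac12-i\zeta)$, where $\ell'(z)=-\pi z\cot\pi z$ and $\ell(0)=0$ [9]. At large $\zeta$ this approaches $-i\pi\zeta^2/2+\pi\zeta/2+i\pi/24$. All three quantities give $s_0=\frac12$, $\alpha=\frac14$, $\beta=\frac1{24}$.

Localization does not use a superconformal scheme, so before applying Eq.(10) we need the following result of Ref.[10]. With the superconformal $R$-charges, the localized $Z(\zeta)$ violates conformal invariance only through flavor-$R$ and $Z$-$Z$ counterterms. These vanish in flat space. On the sphere they add to $-\ln Z$ a real multiple of $\zeta$ and an imaginary constant. Once they are removed, one-point functions vanish at $\zeta=0$ and the free energy there is real. These two conditions fix the subtraction, and the function to be compared with Eq.(10) is

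$$W(\zeta)=-\ln Z(\zeta)+\zeta\,\frac{Z'(0)}{Z(0)}+i\arg Z(0).\tag{11}$$

This determines $\beta$ modulo 2. We take the branch that is continuous in $k$, fixed at large $k$ by the one-loop result (25) below.

We now turn to the $N=3$ system. Its $R$-charges are fixed to $\frac12$ by the nonabelian $R$-symmetry, and [9]

$$Z(\zeta)=\int_{-\infty}^\infty d\sigma\,\frac{e^{i\pi k\sigma^2+2\pi i\zeta\sigma}}{2\cosh\pi\sigma}.\tag{12}$$

At large $\zeta$ each vacuum contributes a term of the form (10), multiplied by the partition function of its topological sector. The Higgs vacuum has $s_0=0$ and no such sector, because a field of unit charge condenses. The symmetric vacuum has $s_0=-1/k$ by Eq.(4).

To separate the two, we continue to $\zeta=|\zeta|e^{-i\theta}$ with small fixed $\theta>0$. By Eq.(10) the symmetric contribution is then suppressed by $\exp(-\pi|\zeta|^2\sin2\theta/k)$, so the Higgs vacuum dominates. The integral is continued by tilting its contour to $e^{i\theta}\mathbb R$. Moving the contour to $i+e^{i\theta}\mathbb R$ crosses only the pole at $\sigma=i/2$. On the new contour $|e^{2\pi i\zeta\sigma}|=e^{-2\pi{\rm Re}\,\zeta}$, and the rest of the integrand is integrable and independent of $\zeta$. Therefore

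$$Z(\zeta)=e^{-\pi\zeta-i\pi k/4}+O(e^{-2\pi{\rm Re}\,\zeta}).\tag{13}$$

This agrees with the known association of such poles with Higgs vacua and their vortices [16].

Since $Z'(0)=0$, Eqs.(10), (11) and (13) give $\alpha=\frac12$ and $\beta=\frac k4+\frac1\pi\arg Z(0)$. By Eq.(8), $\rho(0)=2v^2$ receives no correction, and we reach our principal result,

$$\boxed{\;2\pi\Pi_2(0)=k+\frac4\pi\arg\int_{-\infty}^\infty d\sigma\,\frac{e^{i\pi k\sigma^2}}{\cosh\pi\sigma}\qquad(N=3).\;}\tag{14}$$

The shift in Eq.(14) is never an integer. To see this, use $1/\cosh\pi\sigma=\prod_{j\ge0}[1+4\sigma^2/(2j+1)^2]^{-1}$. Each factor is the Laplace transform, in $\sigma^2$, of an exponential distribution. Hence $1/\cosh\pi\sigma=\int dP(\lambda)\,e^{-\pi\lambda\sigma^2}$ for a probability measure $P$ on $\lambda>0$, and the integral in Eq.(14) equals $\int dP(\lambda)\,(\lambda-ik)^{-1/2}$. The integrand lies in the convex sector $0<\arg<\pi/4$, so the integral does too. Thus

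$$k<k_H<k+1\qquad\text{for all }k>0.\tag{15}$$

The loop expansion follows from the Taylor series of $1/\cosh\pi\sigma$. With $w=i\pi/(2k)$ the integral is $e^{i\pi/4}k^{-1/2}\exp(-\frac12w+\frac12w^2-w^3+\cdots)$, with real coefficients in the exponent. So

$$k_H=k+1-\frac1k+\frac{\pi^2}{2k^3}+O(k^{-5}).\tag{16}$$

For integer $k$, Eq.(12) is a Mordell integral and reduces to a finite sum [17]:

$$2Z(0)=e^{-i\pi k/4}+\frac{e^{i\pi/4}}{\sqrt k}\sum_{j=0}^{k-1}(-1)^je^{i\pi(j+1/2)^2/k}.\tag{17}$$

For example, $k_H=3/2$ exactly at $k=1$, and $k_H\approx2.656$ at $k=2$.

In Ref.[5] the coupling is normalized by the value of $\Pi_2$ at infinite momentum. Beyond one loop this differs from the level, but using it does not restore quantization. At a superconformal point $(\ln Z)''(0)=2\pi i(s+2\pi ip\,t)$ [10]. Equation (4) then gives $2\pi\Pi_2(\infty)={\rm Re}[-2\pi i/(\ln Z)''(0)]=k+\pi^2/(4k)+\cdots$, so the shift measured from this value is $1-(1+\pi^2/4)/k+\cdots$.

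The $N=2$ system, with $k>\frac12$, is treated in the same way. Here

$$Z(\zeta)=\int d\sigma\,\exp\left[i\pi k\sigma^2+2\pi i\zeta\sigma+\ell(1-\Delta-i\sigma)\right],\tag{18}$$

and the superconformal $R$-charge $\Delta$ locally minimizes $|Z(0)|$ [9,10]. Since $e^{\ell(1-z)}\simeq1/(2\pi z)$ near $z=0$, the first pole is at $\sigma=i\Delta$. It contributes $e^{-2\pi\Delta\zeta-i\pi k\Delta^2}$. The exact coefficient is therefore $k_H=\beta/\alpha^2$ with

$$\alpha=\Delta+\frac{Z'(0)}{2\pi Z(0)},\qquad\beta=k\Delta^2+\frac1\pi\arg Z(0).\tag{19}$$

To expand this, put $\Delta=\frac12-\delta$, $g=-i/(2\pi k)$ and $Z(0)=e^{i\pi/4}(2k)^{-1/2}H$. The series $\ell(\frac12+z)-\ell(\frac12)=\frac{\pi^2}4z^2+\frac{\pi^2}3z^3+\frac{\pi^4}{24}z^4+\frac{\pi^4}{15}z^5+\cdots$ gives

$$\ln H=\frac{\pi^2}4(g+\delta^2)+\frac{3\pi^4}{16}g^2+(\pi^2g+2\pi^4g^2)\,\delta+O(g^3,g\delta^2,\delta^3).\tag{20}$$

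The real part is minimized at $\delta=k^{-2}+O(k^{-4})$. Integration by parts gives $Z'(0)/Z(0)=(i/k)\,\partial_\delta\ln H$. Hence

$$\begin{gathered}\alpha=\frac12-\frac3{4k^2}+O(k^{-4}),\qquad\beta=\frac{k+1}4-\frac9{8k}+O(k^{-3}),\\k_H=k+1-\frac3{2k}+\frac3{k^2}+O(k^{-3})\qquad(N=2).\end{gathered}\tag{21}$$

These results rest on the phase of a partition function, which is sensitive to counterterms, so a test that makes no use of the sphere is desirable. Equation (9) provides one, since it lets us read $\alpha$ and $\beta$ from vacuum graphs in flat space. We now evaluate these through two loops.

Let $x=|\phi_2|^2/\kappa$, $y=|\phi_1|^2/\kappa$ and $a=\zeta/k$. With the auxiliary fields eliminated, the $N=3$ potential and Yukawa terms are those of Ref.[5] plus a term in $Y$:

$$\begin{aligned}V={}&\kappa\Big[(x+y)^3+2a(y^2-x^2)+a^2(x+y)-\frac Yk(x-y-a)\Big],\\{\cal L}_{\rm Yuk}={}&-a(\bar\psi\psi-\bar\chi\chi)+3(x+y)(\bar\psi\psi+\bar\chi\chi)-\frac1\kappa\left(3\bar\Lambda_R\Lambda_R+\bar\Lambda_I\Lambda_I\right).\end{aligned}\tag{22}$$

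Here $\phi_1^*\psi-\phi_2^*\chi=(\Lambda_R+i\Lambda_I)/\sqrt2$, and the subscripts $R,I$ denote Majorana components. We take $\gamma_1\gamma_2\gamma_3=i$, so that a positive Dirac mass raises the level by $\frac12$. The $N=2$ system has no $\phi_1$ or $\chi$.

We use the unitary gauge, in units where the vector mass $2x$ equals 1 at the classical minimum. Then $\phi_2=(\sqrt\kappa+h)/\sqrt2$. Writing $a=\frac12-u$, the condition for the minimum is $Y=ku(1+u)$. The masses of $h,\psi,\phi_1,\chi_R,\chi_I$ are respectively

$$\mu=\sqrt{1+4u},\quad M=1+u,\quad\nu=\sqrt{1+2u^2},\quad-M,\quad M'=1-u .\tag{23}$$

In these variables Eq.(9) reads

$$2\pi E=-k\alpha\,(u^2+4u^3)+4\beta u^3+O(u^4).\tag{24}$$

The one-loop energy is $-(1+\mu^3-2M^3)/12\pi$ for $N=2$. The extra fields of the $N=3$ system add $-(2\nu^3-M^3-M'^3)/12\pi=O(u^4)$. Including the classical term, both systems have

$$2\pi(E_0+E_1)=-k\left(\tfrac12u^2+u^3\right)+u^3+O(u^4).\tag{25}$$

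Thus $\alpha=\frac12$ and $\beta=(k+1)/4$ to this order. Equation (8) then reproduces Eq.(1), which Ref.[5] obtained directly from the photon self-energy.

At two loops we use dimensional reduction [18], doing the $\gamma$ and $\epsilon$ algebra in three dimensions. The vector propagator is $(\delta_{\mu\nu}+p_\mu p_\nu-\epsilon_{\mu\nu\lambda}p_\lambda)/[\kappa(p^2+1)]$. Writing scalar products in terms of inverse propagators reduces every graph to the two integrals

$$\begin{gathered}\int_p\frac1{p^2+m^2}=-\frac{|m|}{4\pi},\\\int_{p,q}\frac1{(p^2+m_1^2)(q^2+m_2^2)((p+q)^2+m_3^2)}=\frac{L_0-L}{16\pi^2},\end{gathered}\tag{26}$$

where $L=\ln[(|m_1|+|m_2|+|m_3|)/3]$ and $L_0$ is a divergent constant. For instance, the $hAA$ graph has these three propagators, a factor $-1/\kappa$, and the numerator $(p\cdot q+1)^2+(p^2+1)+(q^2+1)$.

In units of $1/(16\pi^2\kappa)$, each sunset graph equals $C(L_0-L)+Q$, with the values below. Only the first four occur for $N=2$.

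| Lines | $C$ | $Q$ |
|---|---|---|
| $hhh$ | $-\frac34(3+4u)^2$ | $0$ |
| $hAA$ | $-\frac14(3-4u)^2$ | $\frac12(3-4u)\mu-\frac14(5-4u)$ |
| $h\psi\psi$ | $\frac92(4M^2-\mu^2)$ | $\frac92(M^2-2M\mu)$ |
| $A\psi\psi$ | $-\frac12(2M+1)^2$ | $\frac12(1+4M)M^2-M$ |
| $h\phi_1\phi_1$ | $-\frac92$ | $0$ |
| $A\phi_1\phi_1$ | $\frac12(4\nu^2-1)$ | $\frac12\nu^2-\nu$ |
| $h\chi_R\chi_R$ | $\frac94(4M^2-\mu^2)$ | $\frac94(M^2-2M\mu)$ |
| $h\chi_I\chi_I$ | $\frac14(4M'^2-\mu^2)$ | $\frac14(M'^2-2M'\mu)$ |
| $A\chi_R\chi_I$ | $\frac32(1-2u)^2$ | $\frac32-6u+\frac32u^2+2u^3$ |
| $\phi_1\psi\chi_R$ | $-9\nu^2$ | $9(M^2-2M\nu)$ |
| $\phi_1\psi\chi_I$ | $4-\nu^2$ | $MM'-2\nu$ |

The first four values of $C$ sum to zero for all $u$, and so do the last seven. The divergence therefore cancels in both systems.

In the same units the figure-eight graphs give

$$\begin{aligned}G={}&\tfrac18(39+12u)\mu^2+\mu-3M^2\mu\\&+\Big\{(5-4u)\nu^2+\tfrac92\mu\nu+2\nu-\tfrac12(3M^2+M'^2)\mu+(5M^2-3M'^2)\nu\Big\},\end{aligned}\tag{27}$$

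where braces mark terms present only for $N=3$. Two tadpoles joined by an $h$ line give $-X^2/2$, with

$$X=6M-\frac32+\frac{2-6M^2}\mu+\Big\{\frac{3\nu-3M^2-M'^2}\mu\Big\}.\tag{28}$$

Expanding through $u^3$, we find:

| | $G+\sum Q$ | $-X^2/2$ | $-\sum CL$ | Total |
|---|---|---|---|---|
| $N=2$ | $\frac18+u-u^2-8u^3$ | $-\frac18-u+u^2+2u^3$ | $3u^2$ | $3u^2-6u^3$ |
| $N=3$ | $\frac18+\frac52u^2-9u^3$ | $-\frac18-\frac52u^2+9u^3$ | $-4u^3$ | $-4u^3$ |

The constant and linear terms cancel, as Eq.(24) requires. The two-loop part of $2\pi E$ is the total divided by $4k$. Comparison with Eq.(24) gives the two-loop corrections

$$(\delta\alpha,\delta\beta)_{N=2}=\Big(-\frac3{4k^2},-\frac9{8k}\Big),\qquad(\delta\alpha,\delta\beta)_{N=3}=\Big(0,-\frac1{4k}\Big).\tag{29}$$

All four numbers agree with the sphere results, Eqs.(14), (16) and (21). In particular, the failure of Eq.(1) at two loops follows from Eqs.(8) and (29) without localization.

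The method also applies to a nonabelian system. Take the $N=3$ $U(n)$ theory at level $k$ with $n$ fundamental hypermultiplets. Its vacuum with $\phi_2\propto{\bf 1}$ is gapped and breaks the gauge group completely. Define $k_H$ so that the field ${\rm tr}A_\mu/n$ has $2\pi\Pi_2(0)=nk_H$. Since $B_\mu$ couples to ${\rm tr}A_\mu$, Eq.(8) becomes $k_H=n\beta/\alpha^2$. By the Cauchy determinant formula, used as in Ref.[19], the partition function is the $m_j\to0$ limit of

$$Z(\zeta)=\int d^n\sigma\prod_{j<l}\frac{\sinh\pi(\sigma_j-\sigma_l)}{\sinh\pi(m_j-m_l)}\prod_j\frac{e^{i\pi k\sigma_j^2+2\pi i\zeta\sigma_j}}{2\cosh\pi(\sigma_j-m_j)}.\tag{30}$$

At the leading pole, $\sigma_j=m_j+i/2$, the first product equals 1. The Higgs term is thus the $n$-th power of that in Eq.(13), which gives $\alpha=n/2$ and

$$k_H=k+\frac4{\pi n}\arg Z(0)=k+n-\frac{n^2+2}{3k}+O(k^{-3}).\tag{31}$$

The expansion uses the gaussian matrix averages $\langle{\rm tr}\,\sigma^2\rangle=in^2/(2\pi k)$ and $\langle({\rm tr}\,\sigma)^2\rangle=in/(2\pi k)$. The branch is fixed by the one-loop energy, which is $n^2$ times the abelian one because the fluctuations form $n^2$ copies of the abelian spectrum. We have checked the $1/k$ term by Feynman graphs only for $n=1$.

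To summarize, the Higgs phase coefficient of the $N=3$ and $N=2$ systems is given exactly by Eqs.(14) and (19), and in both its quantization is lost at two loops. The formulas also explain why the two systems share the integer shift (1). A gaussian integral has phase $\pi/4$, which adds $\frac14$ to $\beta$, and the Higgs field has classical dimension $\frac12$, which makes $\alpha^2=\frac14$. Our argument does not cover the purely bosonic model, a Maxwell term, or the $SU(n)$ components of the nonabelian propagator.

Finally, Ref.[5] raised the possibility that an unquantized correction would make the theory inconsistent on a closed surface. Equations (3) and (4) show that large gauge invariance places no such condition on $k_H$. It constrains $s(0)$, which vanishes in the Higgs phase. The number $k_H$ is instead built from the coefficients of two strictly gauge invariant terms, in line with the one-loop interpretation of Refs.[4,6]. It is calculable here because of superconformal symmetry, and it need not be an integer.
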